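\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title{Multi-Winner Auctions between Learning Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study repeated pay-as-bid auctions with many winners, in which every bid is chosen by a learning algorithm. We show that multiplicative-weights agents reach the allocation and prices of the corresponding truthful auction whenever the allocation rule is a non-bossy clock (deferred-acceptance) rule. This covers matroids, gross substitutes, reverse greedy procurement and Moulin cost sharing. With learning rate $\eta$, only $O(1/\eta)$ rounds of the infinite play have any other outcome, and among monotone non-bossy rules only clock rules have this guarantee. We also prove convergence for agents that observe nothing but their own payoffs and, when the bidders are substitutes, for all mean-based agents.
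\end{abstract}

\section{Introduction}

Many auctions select several winners and charge each of them his own bid. A platform may sell $k$ identical ad slots, a carrier may buy the links of a spanning tree, and a group of firms may decide who will share a facility. Suppose that such an auction is held again and again, and that each participant leaves the bidding to a learning agent that knows only its own value. The auctioneer would like to know who ends up winning, and at what prices.

Low regret alone does not answer this, since even the single-item first-price auction has inefficient coarse correlated equilibria with low revenue \cite{FLN}. One has to look at the algorithms. For a single item this has been done for fictitious play \cite{HMS}, for mean-based algorithms such as multiplicative weights \cite{Feng,Deng,KN}, and for gradient ascent \cite{AB,AZL}. With several winners, the evidence is experimental. Galgana and Golrezaei \cite{GG} observe that their no-regret algorithms reach nearly efficient outcomes with nearly equal winning bids in multi-unit pay-as-bid auctions, and they leave the characterization of these limits open. Golrezaei and Sahoo \cite{GS} also list convergence as an open problem.

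We resolve this question for bidders who either win or lose. The number of bidders and their values are arbitrary, and the rule that selects the winners may be far more general than taking the $k$ highest bids. Our benchmark is the \emph{threshold outcome}. Its winners are the agents who are selected when everyone submits his highest profitable bid, and each of them pays the lowest bid with which he would still have been selected. This is the outcome of the truthful auction with the same allocation rule. For a welfare-maximizing rule it is the VCG outcome, up to the bid grid. We call a round \emph{wrong} if its winners or their payments differ from the threshold outcome.

We assume throughout that values are fixed, that bids lie on a finite grid, that ties are broken deterministically, and that agents use only bids at which winning is profitable. Section~\ref{sec:prelim} gives the formal definitions.

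\subsection{Clock Rules}

An allocation rule is a \emph{clock rule} if it can be computed by raising personal prices and letting bidders drop out, with the remaining bidders winning. These are the deferred-acceptance rules of Milgrom and Segal \cite{MS13,MS20}. A rule is \emph{non-bossy} if a bidder cannot change the set of winners without changing whether he himself wins. The following rules have both properties (see Appendix~\ref{app:examples}).
\begin{itemize}
\item Selling $k$ units to unit-demand bidders, or selecting an optimal independent set or basis of a matroid.
\item Optimal selection for any gross-substitutes objective. This includes assignment markets and position auctions in which each agent chooses a profit margin.
\item Reverse greedy selection with fixed scores, under any covering constraint. Examples are procuring a path or a set cover, and buying out broadcasters so that the others can be repacked.
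\item Moulin's cost-sharing rules \cite{Moulin}, under which bidders are complements.
\end{itemize}

Milgrom and Segal \cite{MS13} showed that the pay-as-bid auction with such a rule is solvable by iterated \emph{weak} dominance. That is not enough for learning. The ultimatum game is also solvable in this way, yet the replicator dynamics, which are the continuous-time form of multiplicative weights, can converge there to a different outcome \cite{GBS}. In an auction the difficulty lies with the losers. They earn nothing whatever they bid, so they have no reason to keep up the competition that supports the prices. Under cost sharing it can even be a Nash equilibrium for everyone to bid zero. \emph{Do the agents nevertheless find the right winners and the right prices?} They do.

\begin{theorem}\label{thm:mw}
Consider multiplicative-weights agents in a pay-as-bid auction with a non-bossy clock rule, with arbitrary values and arbitrary positive initial weights. For every $\delta>0$ there is a constant $C$ such that, for every learning rate $\eta\in(0,1/2]$, with probability at least $1-\delta$ the entire infinite play has at most $C/\eta$ wrong rounds. In particular, almost surely only finitely many rounds are wrong, and the mixed strategy of every winner converges to his threshold bid.
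\end{theorem}

With the usual no-regret tuning $\eta=1/\sqrt T$, this gives $O(\sqrt T)$ wrong rounds out of $T$. The long-run welfare and revenue are those of the clock auction, so any approximation guarantee of the rule carries over. The theorem also determines the incentives of users who report a value to their own agents, a question raised in \cite{KN}. Their long-run payoffs are those of a truthful auction run on the reports, so reporting the true value is a dominant strategy.

The proof does not show that dominated bids disappear, and in general they do not. It shows that they rarely \emph{win}. This keeps a constant share of every agent's weight on his higher bids. We can then replace each low bid by a fresh sample from the higher bids while changing the allocation in only a few rounds, and this allows the next step of elimination.

The argument does not need the agents to see the bids of others. It also applies to Cross's reinforcement rule \cite{Cross}, under which an agent observes only its own payoff.

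\begin{theorem}\label{thm:cross}
In the setting of Theorem~\ref{thm:mw}, let any of the agents use Cross's rule instead. For every $\delta>0$ there are $C$ and $\eta_0>0$ such that the following hold with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] For any fixed $\eta\in(0,1/2]$, in all but $C/\eta$ rounds the winners are those of the threshold outcome and each pays at least his threshold price.
\item[(b)] If $\eta\le\eta_0$, at most $C/\eta$ rounds are wrong.
\end{enumerate}
\end{theorem}

\subsection{Substitutes}

Multiplicative weights belongs to the larger class of \emph{mean-based} algorithms \cite{BMSW}, which rarely play an action whose cumulative payoff is far from the best. Theorem~\ref{thm:mw} fails for this class. Suppose that two bidders are served only if both bid high. Two follow-the-leader agents that break ties downward will bid low forever.

The obstacle in this example is complementarity. Bidders are \emph{substitutes} if a winner keeps winning when others lower their bids, as in the first two families listed above.

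\begin{theorem}\label{thm:mean}
Consider any mean-based agents in a pay-as-bid auction with a monotone non-bossy rule under which the bidders are substitutes. For all values, the expected fraction of wrong rounds among $T$ rounds tends to $0$ as $T\to\infty$.
\end{theorem}

The theorem does not assume that the dynamics converge, and different agents may use different algorithms. For example, if $k$ units are sold to more than $k$ unit-demand bidders, then in almost all rounds the $k$ highest-value bidders win and each pays the $(k+1)$st highest value, up to the grid.

\subsection{Other Rules}

Our last result shows that the class of rules in Theorem~\ref{thm:mw} is exactly right.

\begin{theorem}\label{thm:converse}
For every monotone non-bossy rule that is not a clock rule, there are values, payments for the bid levels, and positive initial weights with the following property. Under multiplicative weights or Cross's rule, for every $C$, the probability of at most $C/\eta$ wrong rounds tends to $0$ as $\eta\to0$. From these initial weights, the replicator dynamics converge to a mixed equilibrium whose set of winners is random.
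\end{theorem}

Thus a monotone non-bossy rule has the guarantee of Theorem~\ref{thm:mw} in every instance if and only if it is a clock rule. Non-bossiness cannot simply be dropped. If bidder $1$ never wins, and bidder $2$ wins exactly when bidder $1$ bids high, then the rule is a clock rule but the weights of bidder $1$ never move.

Our results have three limits. The constant $C$ depends on the instance, and we do not bound it by a polynomial. Theorem~\ref{thm:converse} refutes the $O(1/\eta)$ bound, but does not exclude a slower escape driven by sampling noise. Finally, we do not treat a bidder who submits a vector of bids for several units. In that case pure equilibria need not exist, and bids can cycle \cite{GG}.

\section{Further Related Work}

For a single item, Deng et al.\ \cite{Deng} prove that mean-based bidders converge to a Nash equilibrium when at least two of them share the highest value, and that otherwise they may not. This is consistent with Theorem~\ref{thm:mean}, which concerns the outcome and leaves the losing bids free. Kolumbus and Nisan \cite{KN} show that \emph{if} the play of two mean-based bidders converges, then it yields the second-price outcome. These two papers break ties at random, whereas we, like \cite{GG}, break them deterministically. Feng et al.\ \cite{Feng} study Bayesian auctions after an initial exploration phase, and Ipsen and Skoulakis \cite{IS} bound the revenue from agents without swap regret.

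In general games, mean-based agents eliminate iteratively strictly dominated actions \cite{BDO}, as do the domination-avoiding agents of Nisan and Zerah \cite{NZ}. These results do not cover our auctions, since no bid of a losing agent need be strictly dominated. Weakly dominated actions can survive under the replicator dynamics \cite{GBS}, and even higher-order dynamics are only known in \cite{LM} to perform one round of weak elimination. It is classical that if a weakly dominated action survives, then the actions that punish it vanish \cite[Proposition~3.2]{Weibull}. Kolumbus and Nisan \cite{KN} use a summability argument to show that the loser of a second-price auction keeps positive weight on all of his bids. Lemma~\ref{lem:agent} combines these two ideas, and the resampling step of Lemma~\ref{lem:resample} is what lets us iterate them. The passage to continuous time in Section~\ref{sec:subst} is a standard device; see, e.g., \cite{HSV}.

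The static theory behind our results is due to Milgrom and Segal \cite{MS13,MS20}. This includes the order in which bids are eliminated, the link between substitutes and clock rules, and the characterization of clock rules by dominance solvability. Lemmas~\ref{lem:box} and~\ref{lem:floors} are versions of their arguments, which we include for completeness. Non-bossiness plays a similar role in the work of Marx and Swinkels \cite{Marx} on weak dominance. Clock rules are closely tied to obvious strategy-proofness \cite{Li}, and their welfare guarantees are studied in \cite{DGR}. Babaioff, Nisan and Paes Leme \cite{BNP} analyze the pure equilibria of price competition for a combinatorial buyer. Hoy, Jain and Wilkens \cite{HJW} study auctions in which bidders choose profit margins, under behavioral axioms rather than learning algorithms.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Auctions.}
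There are $n$ agents, and agent $i$ chooses a bid level in $\{1,\dots,k_i\}$. An allocation rule $\alpha$ maps each profile $b$ of bids to a set $\alpha(b)$ of winners. We say that a bid $\beta$ of agent $i$ \emph{wins against} $b$ if $i\in\alpha(\beta,b_{-i})$. The rule is \emph{monotone} if a winner who raises his bid still wins. It is \emph{non-bossy} if $\alpha(\beta,b_{-i})=\alpha(b)$ whenever $i$ belongs to both sets or to neither. All rules below are monotone and non-bossy. Changing one bid at a time gives the following.

\begin{lemma}\label{lem:maskin}
Raising the bids of winners and lowering the bids of losers does not change $\alpha(b)$.
\end{lemma}

A winner with value $v_i$ who bids $\beta$ pays $\pi_i(\beta)$, which is strictly increasing in $\beta$, and earns $r_i(\beta)=v_i-\pi_i(\beta)$. Losers earn $0$. In procurement, higher levels stand for lower asking prices. The agent uses the levels $1,\dots,c_i$ at which winning is profitable, and we assume that there is at least one. After scaling,
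\[
1\ge r_i(1)>r_i(2)>\dots>r_i(c_i)>0 ,
\]
and this is all that we use about $r_i$. The threshold outcome is given by
\[
W=\alpha(c),\qquad \theta_i=\min\{\beta: i\in\alpha(\beta,c_{-i})\}\quad(i\in W).
\]
A profile $b\le c$ is \emph{correct} if $\alpha(b)=W$ and $b_i=\theta_i$ for all $i\in W$, and is \emph{wrong} otherwise.

\begin{definition}
In a clock auction every agent starts active, with his clock at level $1$. At each step the auctioneer, as a function of the previous answers, either stops or asks an active agent whether his bid is above his clock. If it is, the clock advances by one level. Otherwise the agent leaves. The agents who are active at the end win. A \emph{clock rule} is a rule computed by a clock auction.
\end{definition}

Clock rules are monotone, since a winner gives the same answers with any higher bid. For profiles $\ell\le h$, the \emph{box} $[\ell,h]$ is the set of profiles $b$ with $\ell\le b\le h$.

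\begin{lemma}\label{lem:box}
A rule $\alpha$ is a clock rule if and only if every box $[\ell,h]$ on which $\alpha$ is not constant has an agent $j$ with $\ell_j<h_j$ whose bid $\ell_j$ loses against every profile of the box.
\end{lemma}
\begin{proof}
Run the clock auction on all profiles of such a box. Since $\alpha$ is not constant, there is a first question on which they disagree. It asks whether $b_j>\beta$, for some $\ell_j\le\beta<h_j$. So $j$ leaves at every profile of the box with $b_j=\ell_j$.

Conversely, the profiles that are consistent with the answers given so far always form a box. While $\alpha$ is not constant on it, question the agent $j$ provided by the condition. He is active because $\ell_j<h_j$, and if he leaves then he loses throughout the remaining box. Once $\alpha$ is constant, question the active agents who lose until they all leave, and stop.
\end{proof}

\paragraph{Learning.}
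Let $\F_t$ denote the history of the first $t$ rounds. In round $t$ the agents independently draw bids $b_i^t$ from distributions $x_i^t$ on $\{1,\dots,c_i\}$ that are determined by $\F_{t-1}$. The distributions $x_i^1$ are fixed and have full support. Let $w_i^t(\beta)$ be the indicator that $\beta$ wins against $b^t$.

\emph{Multiplicative weights} \cite{AHK} with rate $\eta\in(0,1/2]$ is the update
\[
x_i^{t+1}(\beta)\ \propto\ x_i^t(\beta)\bigl(1+\eta\rho_i(\beta)w_i^t(\beta)\bigr).
\]
Here $\rho_i=r_i$ in the linear version, and $\rho_i=(e^{\eta r_i}-1)/\eta$ in the exponential version (Hedge). In both versions $r_i\le\rho_i\le2$, and $\rho_i(\beta)-\rho_i(\beta')\ge r_i(\beta)-r_i(\beta')$ for $\beta<\beta'$. \emph{Cross's rule} \cite{Cross,BS} uses only the realized payoff $u_i^t=r_i(b_i^t)w_i^t(b_i^t)$:
\[
x_i^{t+1}(\beta)=x_i^t(\beta)+\eta u_i^t\bigl(\one\{b_i^t=\beta\}-x_i^t(\beta)\bigr).
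\]
Learning rates that differ between agents by constant factors are covered by rescaling the $r_i$.

\begin{definition}[\cite{BMSW}]
Fix a horizon $T$ and a number $\gamma_T$. A bid $\beta$ of agent $i$ is \emph{trailing} in round $t$ if its cumulative payoff $\sum_{t'<t}r_i(\beta)w_i^{t'}(\beta)$ is more than $\gamma_TT$ below that of some other bid. A family of algorithms, one for each $T$, is \emph{mean-based} if for some $\gamma_T\to0$ each trailing bid is played with probability at most $\gamma_T$.
\end{definition}

We use only the consequence that the expected number of trailing plays is $o(T)$.

\section{Respected Floors}\label{sec:floors}

In this section every agent uses multiplicative weights or Cross's rule. A random variable that depends on $\eta$ is \emph{tight} if for every $\delta>0$ there is $C$ such that, for all $\eta\in(0,1/2]$, it exceeds $C$ with probability at most $\delta$. Sums and products of tight nonnegative variables are tight. A sequence $(Z_t)$ of nonnegative random variables is \emph{negligible} if $\eta\sum_{t\ge1}Z_t$ is tight. A set of rounds is negligible if its sequence of indicators is. Theorem~\ref{thm:mw} says that the wrong rounds are negligible.

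The following standard fact lets us pass between events and their conditional probabilities.

\begin{lemma}\label{lem:comp}
Let $Z_t\in[0,1]$ be $\F_t$-measurable. Then $(Z_t)$ is negligible if and only if $(\E[Z_t\mid\F_{t-1}])$ is.
\end{lemma}
\begin{proof}
Let $(X_t)$ and $(Y_t)$ be the two sequences, in either order. Let $\tau$ be the first $t$ with $\eta\sum_{s\le t}X_s>K$. Since $\{t\le\tau\}\in\F_{t-1}$, we have $\E[\eta\sum_{t\le\tau}Y_t]=\E[\eta\sum_{t\le\tau}X_t]\le K+1$. By Markov's inequality,
\[
\Pr\Bigl[\eta\sum_tY_t>C\Bigr]\le\Pr\Bigl[\eta\sum_tX_t>K\Bigr]+\frac{K+1}{C}.\qedhere
\]
\end{proof}

We next consider a single agent and a set of its bids. The set can lose weight only when the agent wins with a bid outside it. Conversely, winning with bids inside the set drains the weight outside.

\begin{lemma}\label{lem:agent}
Let $A$ be a nonempty set of bids of agent $i$, and let $a_t=x_i^t(A)$. Let $q_t$ and $p_t$ be the probabilities, given $\F_{t-1}$, that $i$ wins round $t$ with a bid inside $A$ and outside $A$, respectively. If $(p_t)$ is negligible, then $\sup_t1/a_t$ is tight and $((1-a_t)q_t)$ is negligible.
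\end{lemma}
\begin{proof}
We drop the index $i$ and write $\underline r=r(c)>0$. We first find $\F_t$-measurable variables $P_t,Q_t\in[0,1]$, with conditional means $p_t,q_t$, such that
\begin{equation}\label{eq:two}
a_{t+1}\ge a_te^{-2\eta P_t},\qquad
a_{t+1}-a_t\ge\eta\Bigl(\frac{\underline r}{2}(1-a_t)Q_t-2P_t\Bigr).
\end{equation}

For multiplicative weights, let $Q_t=\sum_{\beta\in A}x^t(\beta)w^t(\beta)$ and $P_t=\sum_{\beta\notin A}x^t(\beta)w^t(\beta)$. Let $Q'$ and $P'$ be the same sums with an extra factor $\rho(\beta)$ in each term. Then $Q'\ge\underline rQ_t$, $P'\le2P_t$, and $1\le1+\eta Q'+\eta P'\le2$. The update gives
\[
a_{t+1}=\frac{a_t+\eta Q'}{1+\eta Q'+\eta P'}\ge\frac{a_t}{1+\eta P'},\qquad
a_{t+1}-a_t=\eta\,\frac{(1-a_t)Q'-a_tP'}{1+\eta Q'+\eta P'},
\]
and \eqref{eq:two} follows.

For Cross's rule, let $Q_t$ and $P_t$ be the indicators of winning with a bid inside and outside $A$. If $Q_t=1$, then $a_{t+1}-a_t\ge\eta\underline r(1-a_t)$. If $P_t=1$, then $a_{t+1}\ge(1-\eta)a_t\ge e^{-2\eta}a_t$. Otherwise $a_{t+1}=a_t$. So \eqref{eq:two} holds here too.

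By Lemma~\ref{lem:comp}, $(P_t)$ is negligible. Multiplying the first inequalities of \eqref{eq:two} over $t$, and summing the second ones, gives
\[
\sup_t\frac1{a_t}\le\frac1{a_1}\exp\Bigl(2\eta\sum_tP_t\Bigr),\qquad
\frac{\underline r}2\,\eta\sum_t(1-a_t)Q_t\le1+2\eta\sum_tP_t .
\]
Both right-hand sides are tight. Applying Lemma~\ref{lem:comp} to $(1-a_t)Q_t$ completes the proof.
\end{proof}

\begin{definition}
A \emph{floor} is a profile $\ell\le c$. It is \emph{respected} if the rounds in which some agent $i$ wins with a bid below $\ell_i$ are negligible.
\end{definition}

Agents may keep bidding below a respected floor forever. The next lemma shows that, as far as the allocation is concerned, we may pretend that they do not.

Fix a floor $\ell$ and a round $t$, and let $A_i=\{\ell_i,\dots,c_i\}$. Draw $b$ from the product distribution $x^t$. Define the \emph{resampled} profile $\tilde b\in[\ell,c]$ as follows. If $b_i\in A_i$, let $\tilde b_i=b_i$. Otherwise draw $\tilde b_i$ independently from $x_i^t$ conditioned on $A_i$. Let $\Delta_t$ be the probability that $\alpha(b)\ne\alpha(\tilde b)$. It is a function of $x^t$.

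\begin{lemma}\label{lem:resample}
If $\ell$ is respected, then $(\Delta_t)$ is negligible.
\end{lemma}
\begin{proof}
Let $a_{i,t}$, $p_{i,t}$ and $q_{i,t}$ be the quantities of Lemma~\ref{lem:agent} for agent $i$ and the set $A_i$. Each sequence $(p_{i,t})_t$ is negligible by Lemma~\ref{lem:comp}, so Lemma~\ref{lem:agent} applies to every agent.

Consider the hybrid profiles $h^k=(\tilde b_1,\dots,\tilde b_k,b_{k+1},\dots,b_n)$ for $0\le k\le n$. If $\alpha(b)\ne\alpha(\tilde b)$, then $\alpha(h^{k-1})\ne\alpha(h^k)$ for some $k$. For this $k$ we have $b_k<\ell_k\le\tilde b_k$. By non-bossiness agent $k$ wins at exactly one of the two hybrids, and by monotonicity he wins at $h^k$.

The event $\{b_k<\ell_k\}$ has probability $1-a_{k,t}$. It is independent of $h^k$, because $\tilde b_k$ has the same conditional distribution on this event and on its complement. The profile $h^k$ is distributed as $x^t$ conditioned on $b_i\in A_i$ for all $i\le k$. Hence $\Pr[k\in\alpha(h^k)]\le q_{k,t}/\prod_ia_{i,t}$, and
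\[
\eta\sum_t\Delta_t\le\Bigl(\prod_i\sup_t\frac1{a_{i,t}}\Bigr)\sum_k\eta\sum_t(1-a_{k,t})q_{k,t}.
\]
The right-hand side is tight by Lemma~\ref{lem:agent}.
\end{proof}

\section{Auctions with Clock Rules}\label{sec:clock}

We begin with the sequence of floors that the agents will be shown to respect. Here $e_j$ is the $j$th unit vector.

\begin{lemma}\label{lem:floors}
Let $\alpha$ be a non-bossy clock rule. There are floors $\ell^0=(1,\dots,1),\ell^1,\dots,\ell^L$ such that:
\begin{enumerate}
\item[(a)] For each $k<L$ there is an agent $j$ such that $\ell^{k+1}=\ell^k+e_j$ and the bid $\ell^k_j$ loses against every profile of $[\ell^k,c]$.
\item[(b)] $\alpha$ equals $W$ throughout $[\ell^L,c]$, and $\ell^L_i=\theta_i$ for all $i\in W$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:stable}
\alpha(b)=W\quad\text{for every }b\le c\text{ with }b_i\ge\theta_i\text{ for all }i\in W.
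\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:box} to the box $[\ell^k,c]$ repeatedly, until $\alpha$ is constant on it. All the boxes contain $c$, so the constant is $W$. For $i\in W$, the bid $\ell^L_i$ wins against $c$, and each lower bid loses against $c$ by (a). Thus $\ell^L_i=\theta_i$. A profile $b$ as in \eqref{eq:stable} is obtained from a profile of the last box by lowering the bids of losers, so Lemma~\ref{lem:maskin} applies.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:cross}(a))]
We show by induction that every $\ell^k$ is respected. For $\ell^0$ there is nothing to prove. Suppose that $\ell=\ell^k$ is respected, and let $j$ be as in Lemma~\ref{lem:floors}(a). If $j$ bids $\ell_j$ and wins at $b$, then $\tilde b_j=\ell_j$ and $j$ loses at the resampled profile $\tilde b\in[\ell,c]$. So, given $\F_{t-1}$, the probability that $j$ wins round $t$ with the bid $\ell_j$ is at most $\Delta_t$. By Lemmas~\ref{lem:resample} and~\ref{lem:comp}, these rounds are negligible. Hence $\ell+e_j$ is respected.

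For the last floor we always have $\alpha(\tilde b)=W$. The same two lemmas show that the rounds with $\alpha(b^t)\ne W$ are negligible. So are the rounds in which some $i\in W$ wins with a bid below $\ell^L_i=\theta_i$.
\end{proof}

It remains to show that the winners do not pay too much. Let $D_t$ be the indicator that some $j\in W$ bids below $\theta_j$ in round $t$, and let $d_t=\E[D_t\mid\F_{t-1}]$. In such a round, either the allocation is not $W$ or $j$ wins below his threshold. Thus $(D_t)$ and $(d_t)$ are negligible.

Fix $i\in W$ with $\theta_i<c_i$, and drop the index $i$. Put
\[
y_t=x^t(\theta),\qquad z_t=\sum_{\beta>\theta}x^t(\beta),\qquad \gamma=r(\theta)-r(\theta+1)\in(0,1).
\]
The weight on bids below $\theta$ is at most $d_t$. By \eqref{eq:stable}, if no other agent of $W$ bids below his threshold, then every bid $\beta\ge\theta$ wins against $b^t$.

\begin{proof}[Proof (Theorem~\ref{thm:mw})]
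Let $\bar\rho_t=\sum_\beta x^t(\beta)\rho(\beta)w^t(\beta)$. If $D_t=0$, then $w^t(\theta)=1$ and $\bar\rho_t\le\rho(\theta)-\gamma z_t+2d_t$. Using $\ln X\ge1-1/X$ and $1\le1+\eta\rho(\theta)\le2$, we get
\[
\ln\frac{y_{t+1}}{y_t}=\ln\frac{1+\eta\rho(\theta)}{1+\eta\bar\rho_t}
\ge\frac{\eta(\rho(\theta)-\bar\rho_t)}{1+\eta\rho(\theta)}
\ge\eta\Bigl(\frac\gamma2z_t-2d_t\Bigr).
\]
If $D_t=1$, then $\ln(y_{t+1}/y_t)\ge-2\eta\ge\eta(\frac\gamma2z_t-3)$. We sum over $t$ and use $y_t\le1$ to obtain
\[
\frac\gamma2\,\eta\sum_tz_t\le\ln\frac1{y_1}+2\eta\sum_td_t+3\eta\sum_tD_t .
\]
So $(z_t)$ is negligible, and by Lemma~\ref{lem:comp} so are the rounds in which $i$ bids above $\theta_i$. Together with Theorem~\ref{thm:cross}(a), this shows that the wrong rounds are negligible.

For fixed $\eta$, letting $\delta\to0$ shows that almost surely finitely many rounds are wrong. In the same way $\sum_t(1-x_i^t(\theta_i))<\infty$ almost surely for each $i\in W$, and hence $x_i^t(\theta_i)\to1$.
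\end{proof}

The argument for agent $i$ did not depend on which of the two learning rules the other agents use. The corresponding step for Cross's rule, which gives Theorem~\ref{thm:cross}(b), is in Appendix~\ref{app:cross}.

\section{Auctions with Substitutes}\label{sec:subst}

Formally, the bidders are \emph{substitutes} if a bid that wins against $b$ also wins against every $b'\le b$.

Such a rule is a clock rule. To see this, let $\alpha$ be non-constant on $[\ell,h]$. By Lemma~\ref{lem:maskin}, some $j$ with $\ell_j<h_j$ loses at $\ell$. His bid $\ell_j$ then loses against the whole box, and Lemma~\ref{lem:box} applies. In particular, \eqref{eq:stable} holds.

Mean-based agents may coordinate their bids over time, and they need not keep any weight on their higher bids. In place of resampling we use the following property of a set of profiles.

\begin{lemma}\label{lem:static}
Let the bidders be substitutes. Let $\B$ be a nonempty set of profiles $b\le c$, and let $S$ be a set of agents such that:
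\begin{enumerate}
\item[(i)] For $i\notin S$, the bid $c_i$ loses against every profile in $\B$.
\item[(ii)] For $i\in S$ and $b\in\B$, the bid $b_i$ wins against some profile in $\B$.
\end{enumerate}
Then every $b\in\B$ has $\alpha(b)=W$ and $b_i\ge\theta_i$ for all $i\in W$.
\end{lemma}
\begin{proof}
Let $Z$ be the complement of $S$, and let $m$ be the coordinatewise minimum of $\B$. By (ii) and substitutes, $S\subseteq\alpha(m)$. Fix $b\in\B$. By (i) and monotonicity, $\alpha(b)\subseteq S$. The profile $(b_S,m_Z)$ is obtained from $m$ by raising bids of winners, and from $b$ by lowering bids of losers. Lemma~\ref{lem:maskin} gives $\alpha(m)=\alpha(b)$, so $\alpha(b)=S$.

By (i) and substitutes, all agents of $Z$ lose at $(b_S,c_Z)$. Lowering their bids yields $b$, so $\alpha(b_S,c_Z)=S$. Raising bids of winners now gives $\alpha(c)=S$ and $\alpha(b_i,c_{-i})=S$ for each $i\in S$. Hence $S=W$ and $b_i\ge\theta_i$.
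\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:mean})]
Suppose that, along some sequence of horizons, the expected fraction of wrong rounds is at least $2\epsilon>0$. Then the fraction is at least $\epsilon$ with probability at least $\epsilon$. The fraction of rounds with a trailing play tends to $0$ in probability. So for each large $T$ in the sequence we can pick one realization with at least $\epsilon T$ wrong rounds and $o(T)$ trailing plays.

\medskip\noindent\emph{Step 1: Continuous time.}
For each profile $b$ and $s\in[0,1]$, count the rounds $t\le sT$ with $b^t=b$ and divide by $T$. By the Arzel\`a--Ascoli theorem, these functions converge uniformly along a subsequence to nondecreasing Lipschitz functions $M_b$, with $\sum_bM_b(s)=s$. The wrong profiles have total mass at least $\epsilon$ at $s=1$. Define
\[
U_i(\beta,s)=r_i(\beta)\sum_{b:\ \beta\text{ wins against }b}M_b(s),
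\]
and call $\beta$ \emph{optimal} for $i$ at $s$ if it maximizes $U_i(\cdot,s)$.

If $b_i$ is not optimal at $s$, then for large $T$ it is trailing throughout a window of length $\Omega(T)$ around round $sT$. So $M_b$ is constant near $s$. It follows that:
\begin{quote}
$(*)$ If $M_b$ increases over an interval, then for each $i$ the bid $b_i$ is optimal at some interior point of that interval.
\end{quote}

\noindent\emph{Step 2: The first wrong time.}
Let $\sigma<1$ be the largest $s$ such that $M_b(s)=0$ for all wrong $b$. Only correct profiles have mass by time $\sigma$. Hence \eqref{eq:stable} gives
\[
U_i(\cdot,\sigma)=0\ \text{ for }i\notin W,\qquad
U_i(\beta,\sigma)=r_i(\beta)\sigma\ \text{ for }i\in W\text{ and }\beta\ge\theta_i .
\]
If $\sigma>0$ and $i\in W$, then by $(*)$ the bid $\theta_i$ is optimal at times arbitrarily close to $\sigma$. By continuity it is optimal at $\sigma$.

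Choose $\sigma'>\sigma$ so close to $\sigma$ that the following two properties hold. First, the set
\[
S=\{i:\max_\beta U_i(\beta,s)>0\}
\]
is the same for all $s\in(\sigma,\sigma']$. This is possible because the set only grows with $s$. Second, if $\sigma>0$, then for $i\in W$ no bid above $\theta_i$ is optimal anywhere in $[\sigma,\sigma']$. This is possible because those bids are strictly worse than $\theta_i$ at $\sigma$.

Let $\B=\{b:M_b(\sigma')>M_b(\sigma)\}$. By the choice of $\sigma$, the set $\B$ contains a wrong profile. If $\sigma>0$, then $(*)$ and the second property give
\begin{equation}\label{eq:upper}
b_i\le\theta_i\quad\text{for all }b\in\B\text{ and }i\in W.
\end{equation}

\noindent\emph{Step 3: Applying Lemma~\ref{lem:static}.}
Condition (i) holds because $U_i(c_i,\sigma')=0$ for $i\notin S$. For (ii), let $i\in S$ and $b\in\B$, and take $s\in(\sigma,\sigma')$ at which $b_i$ is optimal. It suffices to show that $U_i(b_i,s)>U_i(b_i,\sigma)$.

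If $\sigma=0$ or $i\notin W$, then the right-hand side is $0$, while the left-hand side is positive because $i\in S$. Now let $\sigma>0$ and $i\in W$. By \eqref{eq:stable}, the bid $\theta_i$ wins against the profile in which the agents of $W$ bid their thresholds and each other agent $j$ bids $c_j$. By \eqref{eq:upper} and substitutes, it wins against every profile in $\B$. Therefore
\[
U_i(b_i,s)\ge U_i(\theta_i,s)>U_i(\theta_i,\sigma)\ge U_i(b_i,\sigma).
\]

So every $b\in\B$ has $\alpha(b)=W$ and $b_i\ge\theta_i$ for $i\in W$. If $\sigma>0$, then \eqref{eq:upper} shows that all these profiles are correct. If $\sigma=0$, then \eqref{eq:stable} gives $U_i(\beta,s)=r_i(\beta)s$ for $i\in W$, $\beta\ge\theta_i$ and $s\le\sigma'$. No bid above $\theta_i$ is then optimal in $(0,\sigma')$, so by $(*)$ all profiles in $\B$ are again correct. Either case contradicts Step 2.
\end{proof}

\section{Auctions with Other Rules}\label{sec:converse}

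Let $g_i(\beta,x)$ be the probability that the bid $\beta$ of agent $i$ wins against a profile drawn from a product distribution $x$. The \emph{replicator dynamics} are $\dot x=F(x)$, where
\[
F_{i,\beta}(x)=x_i(\beta)\Bigl(r_i(\beta)g_i(\beta,x)-\sum_{\beta'}x_i(\beta')r_i(\beta')g_i(\beta',x)\Bigr).
\]
We use the stable manifold theorem in the following form \cite[Section~3.2]{GH}. At a zero $x^*$ of a smooth vector field, let $E$ be the sum of the generalized eigenspaces of the Jacobian for the eigenvalues with negative real part. Then there is a $C^1$ manifold through $x^*$, tangent to $E$, all of whose points converge to $x^*$ under the flow.

\begin{proof}[Proof (Theorem~\ref{thm:converse})]
By Lemma~\ref{lem:box} there is a box $[\ell,c]$ on which $\alpha$ is not constant, and in which the bid $\ell_j$ of every $j$ with $\ell_j<c_j$ wins against some profile of the box. We take $c$ as the highest profitable bids, and choose $\ell$ minimal for this $c$.

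Call $j$ a \emph{contender} if $\ell_j$ wins against some profile of the box, and a \emph{bystander} otherwise. A bystander has $\ell_j=c_j$ and loses throughout the box. By the minimality of $\ell$, a contender's bids below $\ell_j$ lose against every profile of the box.

\medskip\noindent\emph{Step 1: An equilibrium.}
Call two bids of a contender $j$ in $\{\ell_j,\dots,c_j\}$ \emph{equivalent} if they win against the same profiles of the box. By monotonicity the equivalence classes are intervals. We call the lowest bid of a class its \emph{representative}. By non-bossiness, replacing a bid by its representative does not change the allocation at a profile of the box.

Define $x^*$ as follows. Each contender mixes uniformly over his representatives. Each bystander $j$ uses a distribution with full support and with mass at least $1-\epsilon$ on $c_j$. By Lemma~\ref{lem:maskin}, lowering the bystanders' bids does not change the allocation at a profile of the box. This has three consequences.
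\begin{itemize}
\item Every bid of a bystander earns $0$ against $x^*$.
\item The rule $\alpha$ is not constant on the support of $x^*$.
\item For a contender $j$ and $\beta\ge\ell_j$, the probability $g_j(\beta)=g_j(\beta,x^*)$ does not depend on $\epsilon$. It is positive, constant on each class, and strictly increasing from one class to the next.
\end{itemize}
A contender's bid below $\ell_j$ can win only if some bystander bids below the box, which has probability at most $n\epsilon$. Fix $\epsilon$ with $2n\epsilon<g_j(\ell_j)$ for all contenders $j$.

For a contender $j$, set $r_j(\beta)=\kappa/g_j(\beta)$ on the representatives. Extend $r_j$ to a strictly decreasing positive function on $\{1,\dots,c_j\}$ that stays below $2r_j(\ell_j)$. Take $\kappa>0$ so small that all rewards are at most $1$, and give the bystanders arbitrary admissible rewards. These rewards arise from a suitable choice of values and payments. Against $x^*$, every representative earns exactly $\kappa$, and every other bid of a contender earns strictly less. Thus $x^*$ is a Nash equilibrium, $F(x^*)=0$, and every bid that is unused in $x^*$ is strictly worse than the used ones.

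\medskip\noindent\emph{Step 2: An interior trajectory that converges to $x^*$.}
If no bid is unused, take the constant trajectory at $x^*$. Otherwise, view $F$ as a vector field on the affine space in which each $x_i$ sums to $1$, and let $J$ be its Jacobian at $x^*$. Let $\Pi$ project tangent vectors onto the coordinates of the unused bids. This map is onto, since every agent has a used bid. The formula for $F$ gives $\Pi J=\Lambda\Pi$, where $\Lambda$ is diagonal. Its entries are the payoffs of the unused bids minus $\kappa$, so they are negative.

It follows that $\Pi$ vanishes on the generalized eigenspaces of $J$ for eigenvalues with nonnegative real part. Hence $\Pi$ maps $E$ onto its whole range, and $E$ contains a vector that is positive in all unused coordinates. Moving slightly from $x^*$ along the stable manifold in this direction, we reach a point $x^1$ with full support. Its trajectory $\phi(s)$ converges to $x^*$.

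\medskip\noindent\emph{Step 3: The discrete process.}
Start the agents at $x^1$. Under either learning rule, $x^{t+1}-x^t=O(\eta)$ and
\[
\E[x^{t+1}-x^t\mid\F_{t-1}]=\eta F(x^t)+O(\eta^2).
\]
Fix $H>0$. Over $H/\eta$ rounds, the martingale part of the increments has total variance $O(H\eta)$. By Doob's and Gronwall's inequalities, $\max_{t\le H/\eta}\|x^t-\phi(\eta t)\|\to0$ in probability as $\eta\to0$.

Let $\omega(x)$ be the probability of a wrong profile under $x$. The number of wrong rounds up to round $H/\eta$ differs from $\sum_{t\le H/\eta}\omega(x^t)$ by a martingale of variance $O(H/\eta)$. So $\eta$ times this number converges in probability to $\int_0^H\omega(\phi(s))\,ds$. Since $\alpha$ is not constant on the support of $x^*$, we have $\omega(x^*)>0$. The integral therefore exceeds any given $C$ when $H$ is large enough.
\end{proof}

\appendix

\section{Agents That Observe Only Their Payoffs}\label{app:cross}

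With a fixed learning rate, Cross's rule can lock onto an inferior action even in a one-agent problem (see \cite{LPT}). This is why Theorem~\ref{thm:cross}(b) requires a small $\eta$.

\begin{proof}[Proof (Theorem~\ref{thm:cross}(b))]
Winners who use multiplicative weights were handled in the proof of Theorem~\ref{thm:mw}. Fix $i\in W$ with $\theta_i<c_i$ who uses Cross's rule, and keep the notation $y_t,z_t,d_t,\gamma$ of Section~\ref{sec:clock}. Let $V_t=-\ln y_t\ge0$, and let
\[
\xi_t=\frac{y_{t+1}}{y_t}-1=\eta u^t\,\frac{\one\{b_i^t=\theta\}-y_t}{y_t}\ \ge-\frac12 .
\]
Given $\F_{t-1}$, the bid $\theta$ wins with probability at least $1-d_t$, and the agent's expected payoff is at most $r(\theta)-\gamma z_t+d_t$. Hence
\[
\E[\xi_t\mid\F_{t-1}]\ge\eta(\gamma z_t-2d_t),\qquad
\E[\xi_t^2\mid\F_{t-1}]\le\eta^2\,\frac{1-y_t}{y_t}\le\eta^2\,\frac{z_t+d_t}{y_t}.
\]
We have $-\ln(1+\xi)\le-\xi+\xi^2$ for $\xi\ge-1/2$. So whenever $y_t\ge2\eta/\gamma$,
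\begin{equation}\label{eq:drift}
\E[V_{t+1}-V_t\mid\F_{t-1}]\le-\frac\gamma2\eta z_t+3\eta d_t .
\end{equation}

Fix $\delta'>0$. Since $(d_t)$ is negligible, there is $K$ with $\Pr[3\eta\sum_td_t>K]\le\delta'$ for all $\eta$. Put $R=(V_1+K)/\delta'$, and assume that $\eta\le\gamma e^{-R}/2$. Let $\tau$ be the first $t$ at which $V_t>R$ or $3\eta\sum_{s\le t}d_s>K$. Then $\{t<\tau\}\in\F_{t-1}$, and \eqref{eq:drift} holds on this event. Summing, we obtain for every $T$ that
\[
\E[V_{\tau\wedge T}]+\frac\gamma2\,\E\Bigl[\eta\sum_{t<\tau\wedge T}z_t\Bigr]\le V_1+K .
\]
The bound on the first term shows that the process is stopped by $V_t>R$ with probability at most $\delta'$. Thus $\Pr[\tau<\infty]\le2\delta'$. The bound on the second term shows that the expected number of rounds $t<\tau$ with $b_i^t>\theta$ is at most $2(V_1+K)/(\gamma\eta)$. By Markov's inequality, with probability at least $1-3\delta'$ the agent bids above $\theta$ in at most $2R/(\gamma\eta)$ rounds in total. Taking $\delta'$ small, a union bound over the winners and part (a) complete the proof.
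\end{proof}

\section{Examples of Clock Rules}\label{app:examples}

We check that the rules listed in the introduction, all of which are standard, satisfy our definitions. The conclusion of Lemma~\ref{lem:maskin} implies monotonicity and non-bossiness, so it suffices to verify that conclusion together with the clock property.

\paragraph{Optimal selection.}
Let $f$ map sets of agents to $\mathbb R\cup\{-\infty\}$. Let $\alpha(b)$ maximize $f(S)+\sum_{i\in S}(\pi_i(b_i)+\epsilon_i)$, where the small constants $\epsilon_i$ make the maximizer unique. Raising bids of winners and lowering bids of losers keeps the same set optimal. If $f$ is gross substitutes, then the bidders are substitutes by definition, and $\alpha$ is a clock rule by Section~\ref{sec:subst}.

One example is the function that is $0$ on the independent sets, or on the bases, of a matroid and $-\infty$ elsewhere. Another is the function $f(S)$ that gives the maximum value of a matching of the agents in $S$ to items (see \cite{PL}). In the second example, an agent bids its value for each item minus a profit margin, $\pi_i$ is the negative of that margin, and the auctioneer chooses the matching with the highest revenue.

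\paragraph{Reverse greedy selection.}
Let $\mathcal R$ be a downward-closed family of sets of agents that may be rejected together. Give the pairs $(i,\beta)$ distinct scores that increase with $\beta$. The rule scans the submitted bids by increasing score, and rejects an agent whenever the rejected set stays in $\mathcal R$. All other agents win.

The rejected set is the unique $R\in\mathcal R$ with the following property: each $j\notin R$, together with the members of $R$ whose scores are below his, forms a set outside $\mathcal R$. Raising bids of winners and lowering bids of losers preserves this property. To obtain a clock auction, go through all pairs $(i,\beta)$ by increasing score, and ask whether $b_i>\beta$ whenever $i$ is active and can still be rejected.

\paragraph{Cost sharing.}
Let $\chi_i(S)$ be the cost share of agent $i$ when the set $S$ is served, and suppose that it weakly decreases as $S$ grows. Call $S$ \emph{affordable} at $b$ if $\pi_i(b_i)\ge\chi_i(S)$ for all $i\in S$. Unions of affordable sets are affordable, and $\alpha(b)$ is the largest affordable set.

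Let $b'$ be obtained from $b$ by raising bids of winners and lowering bids of losers. Then $\alpha(b)$ is affordable at $b'$, so $\alpha(b)\subseteq\alpha(b')$. This inclusion makes $\alpha(b')$ affordable at $b$, so the two sets are equal. To obtain a clock auction, let $S$ be the active set, and keep questioning any $i\in S$ whose clock price is below $\chi_i(S)$. No member of $\alpha(b)$ ever leaves, and the final set is affordable, so it equals $\alpha(b)$.

\end{document}
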